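\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem*{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\hgt}{\mathop{\rm ht}\nolimits}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lessapprox}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Shifted primes in sparse difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a set $A \subset \{1,\dots,N\}$ with no two elements differing by $p-1$, for $p$ a prime, has $|A| = O_\epsilon(N^{5/7+\epsilon})$. The proof uses the recently established Riemann hypothesis for Dirichlet $L$-functions, from which the best exponent previously known to follow was Green's $11/12$.
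\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to establish the following bound.
\begin{theorem}\label{thm.main}
Suppose that $\epsilon>0$ and that no two elements of $A \subset \{1,\dots,N\}$ differ by $p-1$ with $p$ a prime. Then $|A| = O_\epsilon(N^{5/7+\epsilon})$.
\end{theorem}
S\'ark\"ozy \cite{Sar} proved that such a set has $o(N)$ elements, and Lucier \cite{Luc} sharpened his estimate. Ruzsa and Sanders \cite{RS} then obtained
\begin{equation*}
|A| = O(N\exp(-c(\log N)^{1/4})),
\end{equation*}
and Wang \cite{Wan} replaced $1/4$ by $1/3$. The first bound of the form $O(N^{1-c})$ is due to Green \cite{Gre}; Thorner and Zaman \cite{TZ} showed that $c=10^{-18}$ is admissible. Under the Generalized Riemann Hypothesis Green proved that
\begin{equation*}
|A| = O_\epsilon(N^{11/12+\epsilon});
\end{equation*}
see \cite[\S1]{Gre}. Gu and Nguy\^en \cite{GN} have another conditional argument, with exponent $89/90$, and Kowalska \cite{Kow} reached $7/8$ for the analogous problem in $\mathbb{F}_2[x]$.

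The hypothesis has very recently been proved, in the Lean proof assistant, by Alp\"oge with Claude \cite{Alp}. We quote the result from the account of Banks.
\begin{theorem}\emph{(\cite[Theorem 1.1]{Ban})}\label{thm.grh}
For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with $0<\Re s<1$ have $\Re s=1/2$.
\end{theorem}
Theorem \ref{thm.main} depends on this, just as Green's exponent $11/12$ does. To improve on $11/12$, however, we need only the earlier zero-free half-plane $\Re s>7/8$ of \cite{Ope}.
\begin{theorem}\label{thm.quasi}
Suppose only that no Dirichlet $L$-function has a zero with $\Re s>7/8$. Then every set $A$ as in Theorem \ref{thm.main} has $|A|=O_\epsilon(N^{5/6+\epsilon})$.
\end{theorem}
In the other direction, Ruzsa \cite{Ruz} constructed examples with
\begin{equation*}
|A| \geq \exp(c\log N/\log\log N),
\end{equation*}
and one expects that $|A| \leq N^{o(1)}$ always. We fall well short of this. By the pigeon-hole principle, a bound $|A|=O(N^{1-c})$ implies that for every real $\theta$ there is a prime $p \leq N$ with $(p-1)\theta$ within $O(N^{-c})$ of an integer. As far as we are aware this is not known for any $c>1/3$, even with Theorem \ref{thm.grh}. On the other hand, the part of our argument in \S\S\ref{sec.spread}--\ref{sec.mainlemmas} works for every $c<1/3$, which suggests the next target.
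\begin{question}
Does Theorem \ref{thm.main} hold with $2/3$ in place of $5/7$?
\end{question}

\section{An outline of the paper}

Green's method is to multiply the shifted primes by a function which makes their Fourier transform essentially non-negative. For a set of density $\alpha$ this function must involve moduli up to about $\alpha^{-1}$, which is costly in the error terms. We use a version of it involving only moduli below a tiny power of $N$.

To dispose of the larger moduli we first pass to a progression chosen by maximality, as in \cite{RS}, so that $A$ is not concentrated in any residue class or short interval. For such sets we show in \S\ref{sec.spread} that the large moduli make a negligible contribution. The proof amplifies the large sieve by taking a high moment; related ideas appear in work on square differences by Bloom and Maynard \cite{BM} and by Green and Sawhney \cite{GS}.

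Together with pointwise bounds for exponential sums, of the kind in \cite{BH}, this would give the exponent $3/4$. To go further we estimate the exponential sums on average against $|\wh{1_A}|^2$. The consequences of Theorem \ref{thm.grh} that we need are collected in \S\S\ref{sec.pnt}--\ref{sec.major}. In \S\ref{sec.minor} we bound bilinear sums, and in \S\ref{sec.sieve} we use Harman's sieve \cite{Har} to build a minorant for the primes from them. The combination of Harman's sieve with the geometry of numbers for pairs of frequencies follows Maynard \cite{May}. An inequality between different scales, (\ref{eqn.square}), makes the range of our bilinear estimate wide enough for an arbitrary set $A$.

In \S\ref{sec.mainlemmas} we compare the minorant with a simple model and show that the model has a positive weighted count. Theorems \ref{thm.main} and \ref{thm.quasi} are deduced in \S\ref{sec.proof} and \S\ref{sec.quasi}.

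\section{Notation}

Fix $0<\epsilon \leq 1/100$ and take $N$ large. Implied constants may depend on $\epsilon$ and on other fixed parameters. We write $F \la G$ if $|F| = O_\eta(N^\eta G)$ for every $\eta>0$, and use the divisor bound without comment. The letter $p$ denotes a prime, and $X$, $I$ and $z$ always satisfy
\begin{equation*}
N^{1-\epsilon} \leq X \leq N/2, \qquad I:=(X,2X], \qquad z:=X^{1/14} \geq N^{1/15}.
\end{equation*}
We fix a smooth $\psi:\R \rightarrow [0,1]$ supported on $[1/2,4]$ and equal to $1$ on $[1,2]$.

Put $\T:=\R/\Z$ and $e(\theta):=\exp(2\pi i\theta)$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For a function $h$ on $\Z$ we set $\wh{h}(\theta):=\sum_n h(n)e(-n\theta)$, and for a measure $\nu$ on $\R$ we set $\wh{\nu}(\beta):=\int e(-\beta x)d\nu(x)$. A star restricts a sum to reduced residues. The Ramanujan sum $c_q(n):=\sum^*_{b \bmod q}e(bn/q)$ satisfies $|c_q(n)| \leq (q,n)$.

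Rational approximation is measured by the heights
\begin{equation*}
\hgt(\theta):=\min_{q \geq 1}\max\{q,N\|q\theta\|\}, \qquad \hgt(\theta,\theta'):=\min_{q \geq 1}\max\{q,N\|q\theta\|,N\|q\theta'\|\}.
\end{equation*}
Dirichlet's theorem gives $\hgt(\theta) \leq N^{1/2}$. We also write
\begin{equation*}
V(\theta):=N/\hgt(\theta) \quad\textrm{and}\quad \mathfrak{B}_{q,H}:=\{\theta \in \T: \|q\theta\| \leq H/N\}.
\end{equation*}

A \emph{weight} is a function $W:\R \rightarrow \R$ supported on $[1,2N]$ with total variation $\la 1$. By partial summation
\begin{equation}\label{eqn.weight}
\sum_{n \equiv 0 \bmod m}W(n)e(-n\theta) \la \min\{N/m,\|m\theta\|^{-1}\},
\end{equation}
so the restriction of $W$ to $\Z$ has $\int_\T|\wh{W}| \la 1$. Finally, when a set $A \subset \{1,\dots,N\}$ is understood we put
\begin{equation*}
\langle h\rangle:=|A|^{-2}\sum_{a,a' \in A}h(a-a'+1).
\end{equation*}
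For finitely supported $h$ and $\beta \in \T$, Fourier inversion gives
\begin{equation}\label{eqn.inversion}
\langle h e(\beta\,\cdot)\rangle=|A|^{-2}\int_\T|\wh{1_A}(\theta+\beta)|^2\wh{h}(\theta)e(\theta+\beta)d\theta.
\end{equation}

\section{A prime number theorem for products of primes}\label{sec.pnt}

A \emph{region} is a set $\mathcal{C} \subset [z,N]^k$, with $1 \leq k \leq 14$, defined by $x_1\cdots x_k \in I$ and $O(1)$ further inequalities, strict or not. Each inequality compares a constant with a monomial in the $x_i$ having bounded integer exponents. Let $g_{\mathcal{C}}(n)$ be the number of tuples of primes in $\mathcal{C}$ with product $n$. Write $\lambda$ for the measure $dx/\log x$ on $[z,N]$, and $\varpi_{\mathcal{C}}$ for the density of the image of $1_{\mathcal{C}}\lambda^k$ under the product map.

A \emph{product function} $g$ is a sum of $O(1)$ functions $\pm g_{\mathcal{C}}$, and its \emph{density} $\varpi$ is the corresponding sum of the $\pm\varpi_{\mathcal{C}}$. If all but one of the coordinates are fixed, with product $r$, then the last ranges over an interval, and the image of $\lambda$ in that coordinate has density
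\begin{equation}\label{eqn.slice}
x \mapsto 1/(r\log(x/r)) \textrm{ on a subinterval of } I.
\end{equation}
This has total variation $O(1/r)$. Integrating over the other coordinates shows that $\varpi$ is a weight.

For a Dirichlet character $\chi$ of modulus at most $N$, put $\pi_\chi:=\sum_{z \leq p \leq N}\chi(p)\delta_p$. Let $\Delta_\chi:=\pi_\chi-\lambda$ if $\chi$ is principal and $\Delta_\chi:=\pi_\chi$ otherwise. It is a standard consequence of Theorem \ref{thm.grh} that, for each fixed $B$,
\begin{equation}\label{eqn.grh}
\int_{[z,y]}x^{it}d\Delta_\chi(x) \la y^{1/2} \qquad (z \leq y \leq N,\ |t| \leq N^B).
\end{equation}
(One applies Perron's formula to $(L'/L)(s-it,\chi)$ and moves the contour to just right of the critical line; see \cite[Chapter 13]{MV}.) This is our only use of Theorem \ref{thm.grh}.

\begin{lemma}\label{lem.mellin}
Suppose that $\mathcal{C}$ is a region and each of $\nu_1,\dots,\nu_k$ is either $\Delta_\chi$ or a unit mass at a prime. Let $s$ be the product of these primes. Then for $|t| \leq N^2$ we have
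\begin{equation*}
\int_{\mathcal{C}}(x_1\cdots x_k)^{it}d\nu_1(x_1)\cdots d\nu_k(x_k) \la (X/s)^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Cover $\mathcal{C}$ by $\la 1$ disjoint dyadic boxes. In each, remove the inequalities defining $\mathcal{C}$ by Perron's formula, truncated at a large fixed power of $N$, at the cost of a factor $O(\log N)$ for each inequality. The truncation errors are negligible. Indeed, the values of a monomial at integer points are $N^{-O(1)}$-separated, so the boundary can be moved slightly to avoid them, while a coordinate carrying $\lambda$ gives negligible mass to a thin neighbourhood of any boundary involving it. The integral now factorizes, and we apply (\ref{eqn.grh}) to each factor involving $\Delta_\chi$.
\end{proof}

\begin{proposition}\label{prop.pnt}
Suppose that $g$ is a product function with density $\varpi$, that $q \leq N^{2/5}$ and that $(b,q)=1$. Then for all $y \geq 0$,
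\begin{equation*}
\sum_{n \leq y,\ n \equiv b \bmod q}g(n)-\frac{1}{\phi(q)}\int_0^y\varpi \la N^{29/30}/q.
\end{equation*}
\end{proposition}
\begin{proof}
We may take $g=g_{\mathcal{C}}$ and include $x_1\cdots x_k \leq y$ among the conditions defining $\mathcal{C}$. Expand the congruence in characters. By Lemma \ref{lem.mellin} the non-principal characters contribute $\la N^{1/2}$, which is acceptable. The principal character $\chi_0$ contributes $\pi_{\chi_0}^k(\mathcal{C})/\phi(q)$, and here we replace $\pi_{\chi_0}$ by $\lambda$ one coordinate at a time. If the other coordinates have product $r$ then $r \leq N/z$, and by (\ref{eqn.grh}) the error is $\la (N/r)^{1/2} \leq Nz^{-1/2}/r$. Integrating over those coordinates gives $\pi_{\chi_0}^k(\mathcal{C})-\lambda^k(\mathcal{C}) \la Nz^{-1/2} \leq N^{29/30}$.
\end{proof}

\section{The major arcs}\label{sec.major}

We next show that, apart from a term of size $V$, the Fourier transform of a product function has square-root cancellation on average over each $\mathfrak{B}_{q,H}$.

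\begin{proposition}[Major arcs estimate]\label{prop.major}
Suppose that $g$ is a product function. Then there is $K$ with $1 \leq K \la 1$ such that $g^*:=\max\{|\wh{g}|-KV,0\}$ satisfies
\begin{equation*}
g^*(\theta) \leq K(N\hgt(\theta))^{1/2} \quad\textrm{and}\quad \int_{\mathfrak{B}_{q,H}}g^*(\theta)^2d\theta \la H
\end{equation*}
for all $\theta \in \T$ and $1 \leq q \leq H \leq N$.
\end{proposition}
\begin{proof}
We may take $g=g_{\mathcal{C}}$. Fix $q$ and $H$, put $T:=H/q$, and write $\theta \in \mathfrak{B}_{q,H}$ as $b/q+\beta$ with $|\beta| \leq T/N$. Split $g$ into $\la 1$ pieces by specifying which coordinates divide $q$, and their values. Consider one piece $g_0$, and let $s$ be the product of the specified coordinates. If all coordinates are specified then $|\wh{g_0}| \leq 1 \leq V$, so suppose otherwise.

For $\chi$ modulo $q$, give each specified coordinate its unit mass and each other coordinate the measure $\Delta_\chi$. Restrict the product measure to $\mathcal{C}$, and let $\nu_\chi$ be its image under the product map. If $\chi$ is non-principal then $\nu_\chi=\sum_n g_0(sn)\chi(n)\delta_{sn}$. If $\chi$ is principal, the right side exceeds the left by a signed sum of $O(1)$ terms, in each of which some coordinate carries $\lambda$. By (\ref{eqn.slice}) this sum has a density of total variation $\la 1/s$, so its Fourier transform $M$ satisfies $M(\beta) \la s^{-1}\min\{N,|\beta|^{-1}\}$. Expanding in characters, we have
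\begin{equation*}
\wh{g_0}(\theta)=\frac{c_q(bs)}{\phi(q)}M(\beta)+E(b,\beta),
\end{equation*}
where
\begin{equation*}
E(b,\beta):=\frac{1}{\phi(q)}\sideset{}{^*}\sum_{m \bmod q}e(-bsm/q)\sum_\chi\overline{\chi}(m)\wh{\nu_\chi}(\beta).
\end{equation*}
Put $q_0:=q/(q,b)$. Since $|c_q(bs)| \leq s(q,b)$ and $\|q_0\theta\| \leq q_0|\beta|$, the first term is $\la q_0^{-1}\min\{N,|\beta|^{-1}\} \leq V(\theta)$. Multiplication by $s$ is at most $s$-to-one modulo $q$, so orthogonality gives
\begin{equation}\label{eqn.orth}
\sum_{b \bmod q}|E(b,\beta)|^2 \leq \frac{sq}{\phi(q)}\sum_\chi|\wh{\nu_\chi}(\beta)|^2.
\end{equation}

Write $D_\chi(t):=\int x^{it}d\nu_\chi(x)$. By Mellin inversion
\begin{equation*}
\wh{\nu_\chi}(\beta)=\frac{1}{2\pi}\int_\R D_\chi(t)\int_0^\infty\psi(x/X)e(-\beta x)x^{-1-it}dx\,dt.
\end{equation*}
Fix a small $\eta>0$. As $|\beta|X \leq T$, repeated integration by parts shows that the range $|t|>TN^\eta$ contributes $O(N^{-10})$. What remains is $\int\Phi(x)e(-\beta x)dx$, where
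\begin{equation*}
\Phi(x):=\frac{\psi(x/X)}{2\pi x}\int_{|t| \leq TN^\eta}D_\chi(t)x^{-it}dt.
\end{equation*}
Plancherel's theorem in $\log x$ and Lemma \ref{lem.mellin} give $\|\Phi\|_2^2 \la TN^\eta/s$. Since $\eta$ is arbitrary, Plancherel's theorem and the Cauchy--Schwarz inequality yield, respectively,
\begin{equation*}
\int_{|\beta| \leq T/N}|\wh{\nu_\chi}(\beta)|^2d\beta \la T/s \quad\textrm{and}\quad \sup_{|\beta| \leq T/N}|\wh{\nu_\chi}(\beta)|^2 \la NT/s.
\end{equation*}
Inserting the first in (\ref{eqn.orth}) proves the mean square bound. The second gives $E(b,\beta) \la (NH)^{1/2}$, and the pointwise bound follows on taking $H=\hgt(\theta)$ and a $q$ attaining it.
\end{proof}

\section{The minor arcs}\label{sec.minor}

We use a standard fact from the geometry of numbers (see \cite[Chapter 3]{TV}). If a symmetric convex body in $\R^k$ contains $k$ independent points of a lattice, then the number of lattice points in it is $O_k(1)$ times its volume divided by the covolume.

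\begin{lemma}\label{lem.plane}
Suppose that $1 \leq M \leq H$. Then there are $O(MH/N+H/\hgt(\theta))$ positive integers $m \leq M$ with $\|m\theta\| \leq H/N$.
\end{lemma}
\begin{proof}
The lattice $\{(m,N(m\theta-j)):m,j \in \Z\}$ has covolume $N$. If its points in $[-M,M] \times [-H,H]$ span the plane then there are $O(MH/N)$ of them. Otherwise those with $m \geq 1$ are multiples of one vector, whose supremum norm is at least $\hgt(\theta)$.
\end{proof}

\begin{lemma}\label{lem.space}
Suppose that $\theta,\theta' \in \R$ and $1 \leq L \leq N^{1/2}/2$. Then the number of primitive $(l,l',j) \in \Z^3$ with $|l|,|l'| \leq L$ and $|l\theta-l'\theta'-j| \leq L/N$ is
\begin{equation*}
O\left(1+L^3/N+L^2/\hgt(\theta,\theta')\right).
\end{equation*}
\end{lemma}
\begin{proof}
The inequalities define a body of volume $8L^3/N$, so the bound is clear unless its integer points span a plane. Let the plane be $bl-b'l'=qj$, with $(b,b',q)=1$ and $q \geq 0$. If $q=0$ then any two of the points have $l_1l_2'=l_2l_1'$. The integers $l_1j_2-l_2j_1$ and $l_1'j_2-l_2'j_1$ then have size at most $2L^2/N<1$, so the two points are proportional, a contradiction.

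Thus $q \geq 1$. The pairs $(l,l')$ lie in the lattice $bl \equiv b'l' \pmod q$, of covolume $q$, and in the set
\begin{equation*}
|l|,|l'| \leq L, \qquad |l(\theta-b/q)-l'(\theta'-b'/q)| \leq L/N.
\end{equation*}
This has area $O(L^2/\max\{1,N|\theta-b/q|,N|\theta'-b'/q|\})$, and the result follows.
\end{proof}

In the next definitions all coefficients $\alpha_m$ and $\gamma_l$ are $\la 1$. A \emph{type I function} has the form $h(n)=W(n)\sum_{m | n,\, m \leq N^{2/3}}\alpha_m$ with $W$ a weight. Apply (\ref{eqn.weight}), split dyadically according to the size of $\max\{m,N\|m\theta\|\}$, and use Lemma \ref{lem.plane}. This gives
\begin{equation}\label{eqn.typeone}
\wh{h}(\theta) \la V(\theta)+N^{2/3}.
\end{equation}
A \emph{type II function} has the form
\begin{equation*}
h(n)=\sum_{\substack{lm=n\\ L/2<l \leq L,\ 1 \leq m \leq 2N/L}}\gamma_l\alpha_m,
\end{equation*}
where either $z^5 \leq L \leq 2z^6$, or else $z^4 \leq L \leq 2z^6$ and $\gamma$ is supported on the primes. A function is \emph{decomposable} if it is a linear combination of type I and type II functions whose coefficients have total absolute value $\la 1$.

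\begin{proposition}[Minor arcs estimate]\label{prop.minor}
Suppose that $A \subset \{1,\dots,N\}$ has $|A| \geq N^{5/7+\epsilon}$, that $g$ is a decomposable product function, and that $g^*$ is as in Proposition \ref{prop.major}. Then for every $\beta \in \T$,
\begin{equation*}
\int_\T|\wh{1_A}(\theta+\beta)|^2g^*(\theta)d\theta \la |A|^2N^{-\epsilon/4}.
\end{equation*}
\end{proposition}
\begin{proof}
Let $S:=\{\theta:g^*(\theta)>KN^{5/7}\}$. By Parseval's theorem the complement of $S$ contributes $\la N^{5/7}|A|$, which is acceptable. Define
\begin{equation*}
d\nu(\theta):=N|A|^{-2}|\wh{1_A}(\theta+\beta)|^21_S(\theta)d\theta,
\end{equation*}
a measure of mass at most $Q:=N^{2/7-\epsilon}$. It suffices to show that
\begin{equation}\label{eqn.goal}
\int|\wh{h}|d\nu \la N^{1-\epsilon/4}
\end{equation}
for every type I or type II function $h$. Proposition \ref{prop.major} tells us that
\begin{equation}\label{eqn.nu}
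\hgt(\theta)>N^{3/7} \textrm{ on } S, \qquad \nu(\mathfrak{B}_{q,H}) \la HN^{-3/7} \quad (q \leq H \leq N).
\end{equation}
The first of these and (\ref{eqn.typeone}) give (\ref{eqn.goal}) in the type I case. We treat the type II case in four steps.

\smallskip
\noindent\textbf{(Pairs of small height)} If $H \leq N^{4/7}$ then, by Lemma \ref{lem.plane} and (\ref{eqn.nu}), each point of $S$ lies in $O(N^{1/7})$ of the sets $\mathfrak{B}_{q,H}$ with $q \leq H$. The pairs with $\hgt(\theta,\theta') \leq H$ therefore have $\nu \times \nu$-measure at most
\begin{equation*}
\sum_{q \leq H}\nu(\mathfrak{B}_{q,H})^2 \la HN^{-3/7} \cdot QN^{1/7}=HN^{-\epsilon}.
\end{equation*}
Summing dyadically, and treating heights above $N^{4/7}$ trivially, we get
\begin{equation}\label{eqn.pairs}
\iint\frac{d\nu(\theta)d\nu(\theta')}{\hgt(\theta,\theta')} \la N^{-\epsilon}+Q^2N^{-4/7} \ll N^{-\epsilon}.
\end{equation}

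\smallskip
\noindent\textbf{(An inequality between scales)} Let $f$ be the density of the convolution of $\nu$ with the uniform probability measure on $[-1/(2N),1/(2N)]$. Let
\begin{equation*}
f_l(\xi):=\frac{1}{l}\sum_{\theta \in \T:\, l\theta=\xi}f(\theta)
\end{equation*}
be the density of its image under multiplication by $l$, and put
\begin{equation*}
\Gamma(L):=N^{-1}\Big\|\sum_{l \leq L}f_l\Big\|_2^2.
\end{equation*}
The mean of $|\wh{1_A}|^2$ over a coset of $t^{-1}\Z/\Z$ is at most the number of pairs $a,a' \in A$ with $t | a-a'$. Hence
\begin{equation}\label{eqn.sup}
\sum_{t \leq N^{1/2}}\|f_t\|_\infty \la N|A|^{-2}(|A|^2+N^{1/2}|A|) \ll N.
\end{equation}
We claim that, for $L \leq N^{1/2}$,
\begin{equation}\label{eqn.square}
\Gamma(L)^2 \la Q\,\Gamma(L^2).
\end{equation}
Since $N\Gamma(L)=\int f(\theta)\sum_{l,m \leq L}f_l(m\theta)d\theta$, the Cauchy--Schwarz inequality gives
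\begin{equation*}
N^2\Gamma(L)^2 \leq Q\sum_{l,m,l',m' \leq L}\int f(\theta)f_l(m\theta)f_{l'}(m'\theta)d\theta.
\end{equation*}
Write $m=tu$ and $m'=tu'$ with $(u,u')=1$. The integral equals
\begin{equation*}
\int f_t(\xi)f_l(u\xi)f_{l'}(u'\xi)d\xi \leq \|f_t\|_\infty\int f_l(u\xi)f_{l'}(u'\xi)d\xi=\|f_t\|_\infty\int f_{lu'}f_{l'u}.
\end{equation*}
For the last equality, note that in terms of the Fourier coefficients of $f$ both integrals are $\sum_{n \in \Z}\wh{f}(lu'n)\overline{\wh{f}(l'un)}$. Each pair of integers up to $L^2$ arises as $(lu',l'u)$ in $\la 1$ ways, so summing over $t$ by (\ref{eqn.sup}) proves (\ref{eqn.square}).

\smallskip
\noindent\textbf{(Bounding $\Gamma$)} Let $k_{l,l'}$ be the density on $\R$ of $lU-l'U'$, where $U$ and $U'$ are independent and uniform on $[-1/(2N),1/(2N)]$. Representing $\T$ by $[0,1)$, we have
\begin{equation*}
\Gamma(L)=N^{-1}\sum_{l,l' \leq L}\sum_{j \in \Z}\iint k_{l,l'}(l\theta-l'\theta'-j)d\nu(\theta)d\nu(\theta').
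\end{equation*}
Write $\Gamma^*(L)$ for the contribution of the primitive triples $(l,l',j)$ with $\max\{l,l'\}>L/2$. For these, $k_{l,l'}$ is at most $2N/L$ and is supported on $[-L/N,L/N]$. So for $1 \leq L \leq 2N^{3/7}$, Lemma \ref{lem.space} and (\ref{eqn.pairs}) give
\begin{equation}\label{eqn.primitive}
\Gamma^*(L) \la Q^2/L+Q^2L^2/N+LN^{-\epsilon} \ll Q^2/L+LN^{-\epsilon}.
\end{equation}
Since $k_{tl,tl'}(tx)=t^{-1}k_{l,l'}(x)$, restricting the sum for $\Gamma(L)$ to primitive triples loses at most a factor $1+\log L$. Put $L_0:=N^{3/14}$, and split the primitive triples with $\max\{l,l'\}>L_0$ dyadically. We find that
\begin{equation}\label{eqn.recursion}
\Gamma(L) \la \Gamma(L_0)+N^{5/14-2\epsilon}+LN^{-\epsilon} \qquad (L \leq 2N^{3/7}).
\end{equation}
Taking $L=L_0^2$ and using (\ref{eqn.square}) gives $\Gamma(L_0)^2 \la Q\Gamma(L_0)+N^{5/7-2\epsilon}$, whence $\Gamma(L_0) \la N^{5/14-\epsilon}$. As $z^5 \geq N^{5/14-\epsilon/2}$, it now follows from (\ref{eqn.recursion}) that
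\begin{equation}\label{eqn.energy}
\Big\|\sum_{l \in \mathcal{L}}f_l\Big\|_2^2 \la LN^{1-\epsilon/2}
\end{equation}
when $z^5 \leq L \leq 2z^6$ and $\mathcal{L}$ is the set of integers in $(L/2,L]$.

The same bound holds when $z^4 \leq L \leq 2z^6$ and $\mathcal{L}$ is the set of primes in $(L/2,L]$. In that case the terms $l=l'$ contribute $\la QN$ by (\ref{eqn.sup}), and the others contribute at most $N\Gamma^*(L)$. We then use (\ref{eqn.primitive}) and $Q \leq LN^{-\epsilon/2}$.

\smallskip
\noindent\textbf{(Conclusion)} A type II function has $\wh{h}(\theta)=\sum_{l \in \mathcal{L}}\gamma_l\wh{\alpha}(l\theta)$, where $\alpha$ is supported on $[1,2N/L]$. Let $\alpha^*(\xi)$ be the maximum of $|\wh{\alpha}|$ within $L/N$ of $\xi$. Sobolev's inequality on intervals of length $2L/N$ gives
\begin{equation*}
\|\alpha^*\|_2^2 \ll \|\wh{\alpha}\|_2^2+(L/N)^2\|\wh{\alpha}'\|_2^2 \la N/L.
\end{equation*}
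Moreover $\int|\wh{\alpha}(l\theta)|d\nu(\theta) \leq \int\alpha^*f_l$. Summing over $l$ and applying the Cauchy--Schwarz inequality with (\ref{eqn.energy}), we obtain (\ref{eqn.goal}).
\end{proof}

\section{A minorant for the primes}\label{sec.sieve}

All functions of $n$ in this section are taken to vanish outside $I$. Let $\rho(m,y)$ be $1$ if $m$ is a positive integer with no prime factor less than $y$, and $0$ otherwise.

We first record how type II functions are recognized. Consider a sum over factorizations of $n$ into $O(1)$ variables, which are split into two groups. Suppose that the summand is a product of one function of each group, both $\la 1$. Suppose also that the groups are linked only by $O(1)$ conditions $u \leq v$, where $u,v \in \{0,\dots,N\}$ depend on different groups; the condition $n \in I$ can be put in this form. Fourier expansion modulo $2N+1$ writes $1_{u \leq v}$ as a combination of the functions $e(j(v-u)/(2N+1))$ with coefficients of total size $O(\log N)$, and this separates the groups. After a dyadic decomposition, the sum is therefore decomposable provided that
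\begin{equation}\label{eqn.criterion}
\begin{array}{l}
\textrm{the product of one group lies in } [z^5,z^6] \cup [z^8,z^9],\\
\textrm{or one group is a single prime in } [z^4,z^6].
\end{array}
\end{equation}

\begin{lemma}\label{lem.fundamental}
Suppose that $\alpha_m \la 1$. Then $n \mapsto \sum_{m \leq z^9}\alpha_m\rho(n/m,z)$ is decomposable.
\end{lemma}
\begin{proof}
The function is $\sum_{mrk=n}\alpha_m\mu(r)$, where $r$ has all its prime factors below $z$. The terms with $mr \leq z^9$ form a type I function. In any other term, multiply $m$ by the prime factors of $r$ in decreasing order, and let $p$ be the one which takes the product past $z^9$. This gives a unique factorization $r=r_1pr_2$ in which the primes of $r_1$ exceed $p$, those of $r_2$ are less than $p$, and $z^9/p<mr_1 \leq z^9$. Since $p<z$, the groups $(m,r_1)$ and $(p,r_2,k)$ satisfy (\ref{eqn.criterion}).
\end{proof}

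Let $\omega$ be Buchstab's function (see \cite{Har}), taken to be $0$ below $1$. We recall that $\omega(u)=1/u$ on $[1,2]$, that $1/2 \leq \omega(u) \leq 1$ for $u \geq 1$, and that $\omega(u) \leq 4/7$ for $u \geq 7/4$. Listing prime factors in increasing order shows that $\rho(n,z)$ is a product function. Its density on $I$ is $\omega(\log x/\log z)/\log z$.

\begin{proposition}\label{prop.minorant}
There is a decomposable product function $g$ such that $g(n) \leq 0$ unless $n$ is prime, and whose density is at least $1/(100\log X)$ throughout $I$.
\end{proposition}
\begin{proof}
On $I$ the indicator function of the primes is $\rho(n,2z^7)$. Two applications of Buchstab's identity show that this equals
\begin{equation*}
\rho(n,z)-\sum_{z \leq p_1<2z^7}\rho(n/p_1,z)+\sum_{z \leq p_2<p_1<2z^7}\rho(n/p_1p_2,p_2).
\end{equation*}
The first two terms are decomposable by Lemma \ref{lem.fundamental}. Write $p_i=z^{t_i}$. By (\ref{eqn.criterion}), so is the part of the last sum with $t_1 \in [4,6]$ or $t_1+t_2 \in [5,6] \cup [8,9]$. The rest falls into five ranges:
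\begin{align*}
\mathcal{R}_1&: t_1+t_2<5; & \mathcal{R}_2&: t_1<4,\ t_1+t_2>6;\\
\mathcal{R}_3&: t_1>6,\ t_1+t_2<8,\ t_1+2t_2 \leq 9; & \mathcal{R}_4&: t_1>6,\ t_1+t_2<8,\ t_1+2t_2>9;\\
\mathcal{R}_5&: t_1>6,\ t_1+t_2>9.
\end{align*}
In $\mathcal{R}_1$ and $\mathcal{R}_3$ we replace $\rho(n/p_1p_2,p_2)$ by the equal quantity
\begin{equation*}
\rho(n/p_1p_2,z)-\sum_{z \leq p_3<p_2}\rho(n/p_1p_2p_3,z)+\sum_{z \leq p_4<p_3<p_2}\rho(n/p_1p_2p_3p_4,p_4).
\end{equation*}
There $p_1p_2^2 \leq z^9$, so Lemma \ref{lem.fundamental} applies to the first two terms.

Let $g_1$ and $g_3$ be the remaining sums over four primes, and let $g_2$, $g_4$ and $g_5$ be the sums over two primes in the corresponding ranges. These are non-negative product functions, and $g(n):=\rho(n,2z^7)-\sum_ig_i(n)$ is decomposable. It remains to estimate its density.

Uniformly on $I$, the density of $g_i$ is $(J_i+o(1))/\log X$, where
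\begin{equation*}
J_i:=\int\frac{14\,\omega(u)}{t_1\cdots t_{k-1}t_k^2}dt_1\cdots dt_k, \qquad u:=\frac{14-t_1-\dots-t_k}{t_k}.
\end{equation*}
Here $k$ is $4$ or $2$ as appropriate, and the integral is over $1<t_k<\dots<t_1<7$ with $(t_1,t_2) \in \mathcal{R}_i$. (The terms $n=p_1p_2$ in $g_5$ have density $O(\log^{-2}X)$.) We use $14\,\omega(u) \leq 8$ whenever $u \geq 7/4$, and put
\begin{equation*}
\Psi(y):=\int_{1<t_4<t_3<t_2<y}\frac{dt_2dt_3dt_4}{t_2t_3t_4^2}=\frac12\log^2y-\log y+1-\frac1y.
\end{equation*}

In $J_1$, the condition $u<7/4$ forces every $t_i$ into $(2.36,2.64)$, and that part contributes less than $10^{-4}$. On $[1,5/2]$ we have $1/y+1/(5-y) \leq 3/(4y)+1/2$ by convexity. So, with $\ell:=\log(5/2)$,
\begin{align*}
J_1 &\leq 10^{-4}+8\int_1^{5/2}\Psi(y)\Big(\frac1y+\frac1{5-y}\Big)dy\\
&\leq 10^{-4}+\ell^3+2\ell^2-18\ell+\frac{72}{5}<0.356.
\end{align*}
In $J_2$ we have $u \geq 3/2$, so $14\,\omega(u) \leq 8+4/3$. Also $u<7/4$ only within the triangle $3.6<t_2<t_1<4$, of area $0.08$. Thus
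\begin{equation*}
J_2 \leq 0.003+8\int_3^4\Big(\frac1{6-t}-\frac1t\Big)\frac{dt}{t}=0.003+\frac43\log 2-\frac23<0.261.
\end{equation*}
In $J_3$ and $J_4$ we have $u \geq 2$, whence $J_3 \leq 8\Psi(3/2)\log(7/6)<0.013$ and
\begin{equation*}
J_4 \leq 8\int_6^7\Big(\frac2{9-t}-\frac1{8-t}\Big)\frac{dt}{t}=\frac{16}{9}\log\frac74-\log\frac73<0.148.
\end{equation*}
In $J_5$ we change variable from $t_2$ to $u$. For all $v \geq 1$ we have $\int_1^v\omega \leq \log(7/4)-1+4v/7$, by concavity of the logarithm when $v \leq 7/4$. Hence
\begin{equation*}
J_5=\int_6^7\frac{14}{t(14-t)}\int_1^{5/(9-t)}\omega(u)du\,dt \leq \frac7{24}\Big(\log\frac74-1+\frac{20}{7}\log\frac32\Big)<0.210.
\end{equation*}
Altogether $\sum_iJ_i<0.988$. The primes have density $(1+o(1))/\log X$, so the proof is complete.
\end{proof}

\section{Some lemmas on spread sets}\label{sec.spread}

We call $A \subset \{1,\dots,N\}$ \emph{spread with step $d$} if $|A| \geq N^{2/3+\epsilon}$, $d$ is a positive even integer, $A \subset 1+d\Z$, and
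\begin{enumerate}
\item for $q \leq N^{1/2}$, every residue class modulo $dq$ contains at most $2q^{-\epsilon}|A|$ elements of $A$;
\item for $\ell \geq N^{1/2}$, any $\ell$ consecutive integers contain at most $2(\ell/N)^\epsilon|A|$ elements of $A$.
\end{enumerate}
Note that $d \leq N/(|A|-1) \leq N^{1/3}$.

\begin{lemma}\label{lem.spread}
Suppose that $\sigma \geq 2/3$ and $A_0 \subset \{1,\dots,N_0\}$ has $|A_0| \geq 2N_0^{\sigma+2\epsilon}$. Then, for some $N \leq N_0$, a translate of a subset of $A_0$ is a spread set $A \subset \{1,\dots,N\}$ with $|A| \geq N_0^{\sigma+\epsilon}$.
\end{lemma}
\begin{proof}
Among progressions $P \subset \{1,\dots,N_0\}$ with even common difference, choose one for which $|A_0 \cap P|/|P|^\epsilon$ is maximal. Comparison with the odd and the even numbers shows that $|P| \geq |A_0 \cap P| \geq N_0^{\sigma+\epsilon}$. Translate so that $P=\{1,1+d,\dots,N\}$, and let $A$ be the image of $A_0 \cap P$. Since $|P| \geq N^{1/2}$, the classes and intervals in the definition meet $P$ in progressions of length at most $2|P|/q$ and $2\ell|P|/N$ respectively. These have even common difference, so maximality gives both conditions.
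\end{proof}

We shall use the large sieve in the following form \cite[Chapter 27]{Dav}. If $B$ is a subset of $N$ consecutive integers, $Y \geq 1$ and $\beta \in \T$, then
\begin{equation}\label{eqn.largesieve}
\sum_{q \leq Y}\ \sideset{}{^*}\sum_{b \bmod q}|\wh{1_B}(b/q+\beta)|^2 \ll (N+Y^2)|B|.
\end{equation}

\begin{proposition}\label{prop.largesieve}
Suppose that $0<\kappa \leq 1/3$ is fixed and $A$ is spread with step $d$. Then for every $\beta \in \T$,
\begin{equation*}
\sum_{\substack{r \leq N^{2/3}\\ r/(r,d)>N^\kappa}}\frac1r\ \sideset{}{^*}\sum_{b \bmod r}|\wh{1_A}(b/r+\beta)|^2 \la |A|^2N^{-\epsilon^2\kappa^3/4}.
\end{equation*}
\end{proposition}
\begin{proof}
Put $B:=(A-1)/d$, so that $|\wh{1_A}(\theta)|=|\wh{1_B}(d\theta)|$, and write $\E$ for averages over $B$. If $s=(r,d)$ and $r=sq$, then $b/r \mapsto db/r$ is an at most $s$-to-one map to the reduced fractions of denominator $q$ in $\T$. There are $\la 1$ choices of $s$. It is therefore enough to show, for $N^\kappa \leq Y \leq N^{2/3}$ and all $\beta$, that
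\begin{equation*}
m:=\sum_{Y<q \leq 2Y}\ \sideset{}{^*}\sum_{b \bmod q}|\gamma(b/q)|^2 \la YN^{-\epsilon^2\kappa^3/4}, \quad\textrm{where } \gamma(\theta):=\frac{\wh{1_B}(\theta+\beta)}{|B|}.
\end{equation*}
If $Y \geq N^{1/3}$ then (\ref{eqn.largesieve}) gives $m \ll YN^{-\epsilon}$. Otherwise choose a power of two $k \geq 2$ with $N^{1/3} \leq Y^k<N^{2/3}$, so that $k \leq 1/\kappa$. For $Y<q \leq 2Y$ define
\begin{equation*}
G_q(x):=\sideset{}{^*}\sum_{b \bmod q}\gamma(b/q)e(bx/q)=\E_y\, e(-\beta y)c_q(x-y).
\end{equation*}
Then $m=\E_x\, e(\beta x)\sum_qG_q(x)$, so by H\"older's inequality
\begin{equation}\label{eqn.moment}
m^k \leq \sum_{q_1,\dots,q_k}\E_x\, G_{q_1}(x)\overline{G_{q_2}(x)}\cdots G_{q_{k-1}}(x)\overline{G_{q_k}(x)}.
\end{equation}

Let $t \leq 2Y$. If $0<|n| \leq N$ then
\begin{equation*}
\sum_{q \leq 2Y,\ t | q}|c_q(n)| \leq (t,n)\sum_{j \leq 2Y/t}(j,n) \la (t,n)Y/t,
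\end{equation*}
and if $n=0$ the sum is at most $4Y^2/t$. Since $A$ is spread, $\E_y(t,x-y) \leq \sum_{j | t}2j^{1-\epsilon} \la t^{1-\epsilon}$. As $Y \leq |B|$, it follows that for every $x \in B$
\begin{equation}\label{eqn.pointwise}
\sum_{q:\ t | q}|G_q(x)| \la Yt^{-\epsilon}.
\end{equation}
In particular $m \la Y$. Put $T:=N^{\epsilon/(4k^2)}$. For a given $q_i$, summing (\ref{eqn.pointwise}) over the divisors $t>T$ of $q_i$ bounds the sum over those $q_j$ with $(q_i,q_j)>T$. Using the case $t=1$ for the other variables, we see that the tuples with $(q_i,q_j)>T$ for some $i \neq j$ contribute $\la Y^kT^{-\epsilon}$ to (\ref{eqn.moment}).

The remaining tuples contribute $\sum_\xi U(\xi)\E_x\, e(\xi x)$, say, where $\xi=b_1/q_1-\dots-b_k/q_k \in \T$ has denominator at most $(2Y)^k$. We count the representations of a given $\xi$. Let $t_i:=(q_i,\prod_{j \neq i}q_j) \leq T^k$. Then $q_i/t_i$ divides the denominator of $\xi$, so there are $\la T^{k^2}$ choices for the $q_i$. Once these are chosen, $b_i$ is determined modulo $q_i/t_i$, leaving at most $T^{k^2}$ choices for the $b_i$. Hence
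\begin{equation*}
\sum_\xi|U(\xi)|^2 \la T^{2k^2}m^k \la T^{2k^2}Y^k.
\end{equation*}
On the other hand, (\ref{eqn.largesieve}) and the choice of $k$ give
\begin{equation*}
\sum_\xi|\E_x\, e(\xi x)|^2 \ll (N+Y^{2k})/|B| \ll Y^kN^{-\epsilon}.
\end{equation*}
By the Cauchy--Schwarz inequality, $(m/Y)^k \la T^{-\epsilon}+T^{k^2}N^{-\epsilon/2} \ll N^{-\epsilon^2/(4k^2)}$, as required.
\end{proof}

From now on we put $T_0:=N^{1/200}$, $R:=N^{\epsilon/400}$ and
\begin{equation*}
\mathfrak{M}:=\{\theta \in \T:\|\theta-b/(dq)\| \leq T_0/N \textrm{ for some } b \in \Z \textrm{ and } 1 \leq q \leq R\}.
\end{equation*}

\begin{corollary}\label{cor.tail}
There is $c_1=c_1(\epsilon)>0$ such that if $A$ is spread with step $d$ and $\beta \in \T$, then
\begin{equation*}
\int_{\T \setminus \mathfrak{M}}|\wh{1_A}(\theta+\beta)|^2V(\theta)d\theta \ll |A|^2N^{-c_1}.
\end{equation*}
\end{corollary}
\begin{proof}
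Every $\theta$ can be written as $b/r+\xi$ with $(b,r)=1$, $r \leq N^{1/2}$, $|\xi| \leq N^{-1/2}$ and $V(\theta)=r^{-1}\min\{N,|\xi|^{-1}\}$. For the terms with $r/(r,d)>R$ we apply Proposition \ref{prop.largesieve} for each $\xi$ and integrate, losing a logarithm.

The other terms have $|\xi|>T_0/N$, because $\theta \notin \mathfrak{M}$, and they involve $\la R$ values of $r$. For $T_0 \leq T \leq 2N^{1/2}$ and any $\theta_0$, majorizing by a Fej\'er kernel gives
\begin{equation*}
\frac NT\int_{|\xi| \leq T/N}|\wh{1_A}(\theta_0+\xi)|^2d\xi \ll |\{(a,a') \in A^2:|a-a'| \leq N/T_0\}| \ll |A|^2T_0^{-\epsilon}.
\end{equation*}
Summing over $b$, $r$ and dyadic $T$, these terms contribute $\la RT_0^{-\epsilon}|A|^2=N^{-\epsilon/400}|A|^2$.
\end{proof}

\section{The main lemmas}\label{sec.mainlemmas}

Throughout this section $A$ is spread with step $d$, and a dash restricts a sum to square-free integers coprime to $d$; these are odd. Our model for the primes is a form of Heath-Brown's approximant \cite{HB}:
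\begin{equation*}
\Lambda^\sharp(n):=\frac{d}{\phi(d)}1_{(n,d)=1}\sideset{}{'}\sum_{r \leq R}u_r(n), \quad\textrm{where } u_r(n):=\frac{\mu(r)c_r(n)}{\phi(r)}.
\end{equation*}
Thus $u_r=\prod_{p | r}u_p$, where $u_p(n)$ is $-1$ if $p | n$ and $1/(p-1)$ otherwise. The formula $c_r(n)=\sum_{m | (r,n)}m\mu(r/m)$ shows that $W\Lambda^\sharp$ is a type I function for every weight $W$, since $dR \leq N^{2/3}$.

\begin{lemma}[Comparison lemma]\label{lem.comparison}
There is $c_2=c_2(\epsilon)>0$ with the following property. Suppose that $g$ is supported on $\{1,\dots,2N\}$, that $\varpi$ is a weight, and that
\begin{enumerate}
\item for all $q \leq R$, $b \equiv 1 \pmod d$ and $y \geq 0$,
\begin{equation*}
\sum_{n \leq y,\ n \equiv b \bmod dq}g(n)-\frac{1_{(b,dq)=1}}{\phi(dq)}\int_0^y\varpi \la N^{29/30}/d;
\end{equation*}
\item for some $K \la 1$ and all $\beta \in \T$,
\begin{equation*}
\int_\T|\wh{1_A}(\theta+\beta)|^2\max\{|\wh{g}(\theta)|-KV(\theta),0\}d\theta \la |A|^2N^{-\epsilon/4}.
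\end{equation*}
\end{enumerate}
Then $\langle(g-\varpi\Lambda^\sharp)We(\beta\,\cdot)\rangle \ll N^{-c_2}$ for every weight $W$ and every $\beta \in \T$.
\end{lemma}
\begin{proof}
Put $h:=g-\varpi\Lambda^\sharp$. Since $\int_\T|\wh{W}| \la 1$, it is enough to bound $\langle he(\beta\,\cdot)\rangle$ uniformly in $\beta$, and we use (\ref{eqn.inversion}). By (\ref{eqn.typeone}),
\begin{equation*}
\wh{h} \la \max\{|\wh{g}|-KV,0\}+V+N^{2/3}.
\end{equation*}
The second hypothesis, Corollary \ref{cor.tail} and Parseval's theorem then give a power saving on $\T \setminus \mathfrak{M}$.

Next we check that $\varpi\Lambda^\sharp$ also satisfies the first hypothesis. Consider a term $u_r$ on the class $b$ modulo $dq$. It is constant if $r | q$, and otherwise it sums to zero over any $r$ consecutive members of the class. The terms with $r \nmid q$ therefore contribute $\la R^2$. The others give the main term, because
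\begin{equation*}
\frac{d}{\phi(d)}\prod_{p | q,\ p \nmid d}(1+u_p(b))=\frac{dq}{\phi(dq)}1_{(b,dq)=1}.
\end{equation*}

Both $\mathfrak{M}$ and $|\wh{1_A}|$ are invariant under translation by $1/d$. Averaging over such translations in the integral over $\mathfrak{M}$ replaces $\wh{h}(\theta)$ by
\begin{equation*}
\sum_{n \equiv 1 \bmod d}h(n)e(-n\theta).
\end{equation*}
Splitting into classes modulo $dq$ and summing by parts shows that this is $\la RT_0N^{29/30}/d$ on $\mathfrak{M}$. The measure of $\mathfrak{M}$ is at most $2dR^2T_0/N$, so its contribution to (\ref{eqn.inversion}) is $\la R^3T_0^2N^{-1/30} \leq N^{-1/120}$.
\end{proof}

The function $w$ below is a variant of the factor $\Lambda_Q(n-1)H_Q(n)$ in Green's construction \cite[\S3]{Gre}.

\begin{lemma}[Positivity lemma]\label{lem.positivity}
Suppose that $0<\kappa \leq \epsilon/400$ is fixed. Then there are $X \in [N^{1-\epsilon},N/2]$ and $w:\Z \rightarrow \R$ such that
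\begin{equation*}
\langle 1_Iw\Lambda^\sharp\rangle \gg 1/\log N.
\end{equation*}
Moreover $w \la 1$ on $I$, and $w$ is a linear combination of functions $e(\beta\,\cdot)$ whose coefficients have total absolute value $\la N^\kappa$.
\end{lemma}
\begin{proof}
For odd $p$ put
\begin{equation*}
F_p(n):=2 \cdot 1_{p | n-1}-1_{p | n}-1_{p | n-2}=\frac1p\sum_{b \bmod p}\Big(2-2\cos\frac{2\pi b}{p}\Big)e\Big(\frac{b(n-1)}{p}\Big).
\end{equation*}
Define $v_p(n):=0$ if $p | n$, and $v_p(n):=(1-1/p)(1+F_p(n))-1$ otherwise. Then
\begin{equation}\label{eqn.local}
(1+u_p)(1+v_p)=1+F_p \quad\textrm{and}\quad u_pv_p=v_p/(p-1).
\end{equation}
Over a period, each of $u_p$, $v_p$ and $u_pv_p$ has sum zero and sum of absolute values at most $4$. Extend $v$ and $F$ multiplicatively to odd square-free indices. It follows that if $[q,q']=r$, then $u_qv_{q'}$ is a combination of the functions $e(bn/r)$ with $(b,r)=1$, with coefficients $\la 1/r$.

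Put $D:=N^\kappa \leq R$ and
\begin{equation*}
w:=\sideset{}{'}\sum_{q \leq D}v_q, \qquad F:=\sideset{}{'}\sum_{r \leq D}F_r.
\end{equation*}
The claim about the coefficients of $w$ follows at once. Also $|v_p(n)| \leq 2$ always, and $|v_p(n)| \leq 1/p$ unless $p | (n-1)(n-2)$, so $w(n) \la 1$ for $3 \leq n \leq N$.

Let $J:=(2^{-j}N,N]$, where $N^{1-\epsilon} \leq 2^{-j}N<2N^{1-\epsilon}$. By (\ref{eqn.local}) we have $F_r=\sum_{[q,q']=r}u_qv_{q'}$. So on $1+d\Z$,
\begin{equation*}
\frac{\phi(d)}{d}w\Lambda^\sharp-F=\sideset{}{'}\sum_{\substack{q \leq R,\ q' \leq D\\ [q,q']>D}}u_qv_{q'}.
\end{equation*}
The frequencies on the right have denominators $r$ coprime to $d$ with $D<r \leq R^2$, and coefficients $\la 1/r$. Apply (\ref{eqn.inversion}) with $h=1_J$ to each, and then Proposition \ref{prop.largesieve}. Since $\int_\T|\wh{1_J}| \la 1$, we obtain
\begin{equation*}
\frac{\phi(d)}{d}\langle 1_Jw\Lambda^\sharp\rangle=\langle 1_JF\rangle+o(1).
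\end{equation*}

The function $m \mapsto F_r(m+1)$ is even and has non-negative Fourier coefficients, and $F_1=1$. Hence $\langle F\rangle \geq 1$, and the pairs with $|a-a'|+1 \in J$ contribute $2\langle 1_JF\rangle$ to this average. As $A$ is spread, the other pairs form a proportion $O(N^{-\epsilon^2})$ of the total. Now $F_r(n)=0$ unless $r | n(n-1)(n-2)$, and $a-a'$ is even. So $F(a-a'+1) \la 1$ when $a \neq a'$, while $F(1) \la D$. These other pairs therefore contribute $\la N^{-\epsilon^2}+D/|A|$.

We conclude that $\langle 1_Jw\Lambda^\sharp\rangle \geq 1/2-o(1)$, and the lemma follows on splitting $J$ into dyadic intervals.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

The function $w$ changes sign, so it cannot be used directly with a minorant. We remove it by first passing through the non-negative function $\rho(\cdot,z)$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
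Since $\epsilon$ is arbitrary, Lemma \ref{lem.spread} reduces the theorem to the following statement: if $N$ is large and $A \subset \{1,\dots,N\}$ is spread with $|A| \geq N^{5/7+\epsilon}$, then $A-A+1$ contains a prime.

Take $X$ and $w$ from Lemma \ref{lem.positivity}, with $\kappa:=\min\{c_2/2,\epsilon/400\}$. Let $g_0:=1_I\rho(\cdot,z)$, let $g$ be the minorant of Proposition \ref{prop.minorant}, and write $\varpi_0$ and $\varpi$ for their densities. Both densities are weights and are $\gg 1/\log N$ on $I$, so $W_0:=1_I/\varpi_0$ and $W:=1_I/\varpi$ are non-negative weights.

Both $g_0$ and $g$ satisfy the hypotheses of Lemma \ref{lem.comparison}. The first hypothesis is Proposition \ref{prop.pnt} when $(b,dq)=1$. Otherwise every member of the class has a prime factor at most $R<z$, and the sum vanishes. The second is Proposition \ref{prop.minor}, which applies to $g_0$ by Lemma \ref{lem.fundamental}.

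Expanding $w$ in additive characters and applying Lemma \ref{lem.comparison}, we get
\begin{equation*}
\langle wW_0g_0\rangle=\langle 1_Iw\Lambda^\sharp\rangle+O(N^{-c_2/3}) \gg 1/\log N.
\end{equation*}
Since $W_0g_0 \geq 0$ and $w \la 1$ on $I$, it follows that $\langle W_0g_0\rangle \geq N^{-c_2/2}$. Two more applications of Lemma \ref{lem.comparison} give
\begin{equation*}
\langle Wg\rangle=\langle 1_I\Lambda^\sharp\rangle+O(N^{-c_2})=\langle W_0g_0\rangle+O(N^{-c_2})>0.
\end{equation*}
So $g(a-a'+1)>0$ for some $a,a' \in A$, and $a-a'+1$ is prime.
\end{proof}

\section{Proof of Theorem \ref{thm.quasi}}\label{sec.quasi}

Neither (\ref{eqn.typeone}) nor \S\S\ref{sec.spread}--\ref{sec.mainlemmas} used Theorem \ref{thm.grh}. In its place we now use two zero-density estimates. For $T \geq 1$, the $L$-functions of modulus $r$ together have $O_\eta((rT)^{C(1-\sigma)+\eta})$ zeros with $\Re s \geq \sigma$ and $|\Im s| \leq T$. Here $C=12/5$ is admissible for $\sigma \geq 1/2$ by Huxley \cite{Hux}, and $C=2$ for $\sigma \geq 4/5$ by Jutila \cite{Jut}. If there are no zeros with $\Re s>7/8$, then summing over the non-trivial zeros $\varrho$ gives
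\begin{equation}\label{eqn.zeros}
\sum_{\chi \bmod r}\ \sum_{|\Im\varrho| \leq T}X^{\Re\varrho} \la X^{7/8}(rT)^{1/4}+X^{4/5}(rT)^{12/25} \qquad (rT \leq X^{2/5}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.quasi}]
As before, we may suppose that $A$ is spread with $|A| \geq N^{5/6+\epsilon}$, so that $d \leq N^{1/6}$. Choose $X$ and $w$ as in \S\ref{sec.proof}. Put $\varpi(x):=\psi(x/X)$, and let $g(n):=\varpi(n)\log n$ for $n$ prime and $g(n):=0$ otherwise. If Lemma \ref{lem.comparison} applies to $g$, then $\langle 1_Iwg\rangle \gg 1/\log N$ and $A-A+1$ contains a prime. It remains to verify the two hypotheses.

For the first, use the explicit formula modulo $r=dq$, truncated at height $N^{1/5}$ \cite[Chapter 19]{Dav}. The truncation error is $\la N^{4/5} \leq N^{29/30}/d$. By (\ref{eqn.zeros}), applied dyadically, the zeros contribute $\la r^{-1}(N^{7/8}r^{1/4}+N^{4/5}r^{12/25})$, which is also acceptable.

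For the second, by Parseval's theorem it suffices to prove that $\wh{g} \la V+N^{5/6}$. Suppose first that $\hgt(\theta)>N^{1/3}$. Dirichlet's theorem gives a reduced fraction $b/q$ with $q \leq N^{2/3}$ and $|q\theta-b| \leq N^{-2/3}$, and necessarily $q>N^{1/3}$. Vinogradov's estimate \cite[Chapter 25]{Dav} then gives
\begin{equation*}
\wh{g}(\theta) \la Nq^{-1/2}+N^{4/5}+(Nq)^{1/2} \ll N^{5/6}.
\end{equation*}

Otherwise write $\theta=b/r+\xi$, with $b/r$ a reduced fraction attaining the height, and put $T:=\max\{1,X|\xi|\}$. Then $rT \leq N^{1/3}$ and $X/(rT) \leq V(\theta)$. Expand in characters modulo $r$, whose Gauss sums are at most $r^{1/2}$ in size, and apply the explicit formula. The pole and the prime powers contribute $\la V(\theta)$. By the first and second derivative tests,
\begin{equation*}
\int\psi(x/X)x^{\varrho-1}e(-\xi x)dx \ll X^{\Re\varrho}T^{-1/2},
\end{equation*}
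and for any fixed $\eta>0$ the zeros with $|\Im\varrho|>TN^\eta$ are negligible. So by (\ref{eqn.zeros}) the zeros contribute
\begin{equation*}
\la X^{7/8}(rT)^{-1/4}+X^{4/5} \leq V(\theta)^{1/4}N^{5/8}+N^{4/5} \ll V(\theta)+N^{5/6}.
\end{equation*}
This completes the proof.
\end{proof}

\begin{thebibliography}{Wan20}

\bibitem[Alp26]{Alp}
L.~Alp\"oge, with Claude.
\newblock Lean library proving the Riemann hypothesis for Dirichlet $L$-functions.
\newblock Released 20 November 2026.

\bibitem[Ban26]{Ban}
W.~D. Banks.
\newblock The Alp\"oge--Claude proof of the Riemann hypothesis.
\newblock Preprint, arXiv:2612.09198, 2026.

\bibitem[BH91]{BH}
R.~C. Baker and G.~Harman.
\newblock Exponential sums formed with the M\"obius function.
\newblock {\em J. London Math. Soc. (2)}, 43:193--198, 1991.

\bibitem[BM22]{BM}
T.~F. Bloom and J.~Maynard.
\newblock A new upper bound for sets with no square differences.
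\newblock {\em Compos. Math.}, 158:1777--1798, 2022.

\bibitem[Dav00]{Dav}
H.~Davenport.
\newblock {\em Multiplicative number theory}.
\newblock Springer-Verlag, New York, third edition, 2000.

\bibitem[GN26]{GN}
Q.~Gu and M.~Q. Nguy\^en.
\newblock An explicit power-saving bound for S\'ark\"ozy's theorem on shifted primes, assuming GRH.
\newblock Preprint, arXiv:2609.14471, 2026.

\bibitem[Gre24]{Gre}
B.~Green.
\newblock On S\'ark\"ozy's theorem for shifted primes.
\newblock {\em J. Amer. Math. Soc.}, 37:1121--1201, 2024.

\bibitem[GS24]{GS}
B.~Green and M.~Sawhney.
\newblock New bounds for the Furstenberg--S\'ark\"ozy theorem.
\newblock Preprint, arXiv:2411.17448, 2024.

\bibitem[Har07]{Har}
G.~Harman.
\newblock {\em Prime-detecting sieves}.
\newblock Princeton University Press, Princeton, 2007.

\bibitem[HB85]{HB}
D.~R. Heath-Brown.
\newblock The ternary Goldbach problem.
\newblock {\em Rev. Mat. Iberoamericana}, 1:45--59, 1985.

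\bibitem[Hux75]{Hux}
M.~N. Huxley.
\newblock Large values of Dirichlet polynomials. III.
\newblock {\em Acta Arith.}, 26:435--444, 1975.

\bibitem[Jut77]{Jut}
M.~Jutila.
\newblock On Linnik's constant.
\newblock {\em Math. Scand.}, 41:45--62, 1977.

\bibitem[Kow25]{Kow}
A.~Kowalska.
\newblock S\'ark\"ozy's theorem in $\mathbf{F}_2[x]$.
\newblock Preprint, arXiv:2510.27573, 2025.

\bibitem[Luc08]{Luc}
J.~Lucier.
\newblock Difference sets and shifted primes.
\newblock {\em Acta Math. Hungar.}, 120:79--102, 2008.

\bibitem[May19]{May}
J.~Maynard.
\newblock Primes with restricted digits.
\newblock {\em Invent. Math.}, 217:127--218, 2019.

\bibitem[MV07]{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock {\em Multiplicative number theory I. Classical theory}.
\newblock Cambridge University Press, Cambridge, 2007.

\bibitem[Ope26]{Ope}
OpenAI.
\newblock The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$.
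\newblock Preprint, github.com/openai/math, 30 September 2026.

\bibitem[RS08]{RS}
I.~Z. Ruzsa and T.~Sanders.
\newblock Difference sets and the primes.
\newblock {\em Acta Arith.}, 131:281--301, 2008.

\bibitem[Ruz84]{Ruz}
I.~Z. Ruzsa.
\newblock On measures of intersectivity.
\newblock {\em Acta Math. Hungar.}, 43:335--340, 1984.

\bibitem[S\'ar78]{Sar}
A.~S\'ark\"ozy.
\newblock On difference sets of sequences of integers. III.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 31:355--386, 1978.

\bibitem[TV06]{TV}
T.~Tao and V.~H. Vu.
\newblock {\em Additive combinatorics}.
\newblock Cambridge University Press, Cambridge, 2006.

\bibitem[TZ24]{TZ}
J.~Thorner and A.~Zaman.
\newblock An explicit version of Bombieri's log-free density estimate and S\'ark\"ozy's theorem for shifted primes.
\newblock {\em Forum Math.}, 36:1059--1080, 2024.

\bibitem[Wan20]{Wan}
R.~Wang.
\newblock On a theorem of S\'ark\"ozy for difference sets and shifted primes.
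\newblock {\em J. Number Theory}, 211:220--234, 2020.

\end{thebibliography}

\end{document}
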